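\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6.5in,8.8in}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Edge universality of the log-concave ensemble without local laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

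\begin{document}

\begin{abstract}
We give a short proof of the Tracy--Widom law for the largest eigenvalue of a sample covariance matrix with i.i.d.\ isotropic log-concave columns. This law was first obtained by Bao and Xu under an unconditional assumption, which is not needed here. The proof uses no local law, no spectral rigidity and no Dyson Brownian motion. The columns are replaced by Gaussian ones in a single pass, and the estimates needed for a replacement are built into the test function, so that they have to be checked for the Wishart matrix only. The external inputs are the Poincar\'e inequality for log-concave measures and the Tracy--Widom law for the Wishart matrix.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec.intro}

\subsection{Background and matrix model}
A random vector $q\in\R^M$ is isotropic log-concave if $\E q=0$, $\E qq^*=I$, and $q$ has a density $e^{-V}$ with $V:\R^M\to(-\infty,\infty]$ convex. Given independent copies $q_1,\dots,q_N$ of $q$ and independent standard Gaussian vectors $g_1,\dots,g_N\in\R^M$, we set
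\begin{align}\label{def.H}
H:=\frac1N\sum_{k=1}^Nq_kq_k^*,\qquad W:=\frac1N\sum_{k=1}^Ng_kg_k^*.
\end{align}
These are the log-concave ensemble and the real Wishart matrix. Interest in $H$ goes back to the problem of estimating the covariance of a convex body from random samples \cite{KLS}, for which sharp non-asymptotic bounds were found in \cite{ALPT}. When $y:=M/N$ has a positive finite limit, the spectrum of $H$ follows the Marchenko--Pastur law \cite{PP}, and the largest eigenvalue $\lambda_1(H)$ approaches the right edge $\lambda_+:=(1+\sqrt y)^2$ of this law \cite{CT}.

The fluctuation of $\lambda_1(H)$ was determined by Bao and Xu \cite{BX}. They proved that it is Tracy--Widom when $q$ is unconditional, that is, when its law is invariant under sign changes of the coordinates. Their argument has three parts. The local Marchenko--Pastur law and spectral rigidity are obtained from the theory of Pillai and Yin \cite{PY}. Universality after adding a small Gaussian component is obtained from the edge analysis of Dyson Brownian motion \cite{LY,DY}. The Gaussian component is then removed by a Green function comparison, based on estimates for mixed moments of the coordinates of $q$. Recently, Chen and Lyu \cite{CL} removed the unconditional assumption, and covered all columns whose quadratic forms concentrate at the optimal rate. They keep the three parts. They rely in addition on the local laws of \cite{FMPW,MM}, including the anisotropic one, and solve a self-consistent equation for the main term of the comparison.

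In this paper we show that, for the log-concave ensemble, the first two parts can be dropped and the third reduces to one Taylor expansion.

\subsection{Main results}
We work in the following setting.

\begin{assumption}\label{assu}
(i) (On $q$) The vectors $q_1,\dots,q_N\in\R^M$ are i.i.d.\ and isotropic log-concave.

(ii) (On $y$) The ratio $y=M/N$ converges to some $y^\infty\in(0,\infty)$ as $N\to\infty$.
\end{assumption}

\begin{thm}[Universality of the largest eigenvalue]\label{thm.main}
Under Assumption \ref{assu}, for every $x\in\R$,
\begin{align*}
\lim_{N\to\infty}\bP\big(N^{2/3}(\lambda_1(H)-\lambda_+)\le x\big)=\lim_{N\to\infty}\bP\big(N^{2/3}(\lambda_1(W)-\lambda_+)\le x\big).
\end{align*}
\end{thm}

The right side is known (Theorem \ref{thm.wishart} below), so the next statement follows at once.

\begin{corollary}\label{cor.main}
Under Assumption \ref{assu}, we have the convergence in distribution
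\begin{align*}
\frac{N\lambda_1(H)-(\sqrt M+\sqrt N)^2}{(\sqrt M+\sqrt N)(M^{-1/2}+N^{-1/2})^{1/3}}\Rightarrow\mathrm{TW}_1.
\end{align*}
\end{corollary}

\begin{remark}
Theorem \ref{thm.main} contains the edge universality theorem of \cite{BX} (Theorem 1.5 in the arXiv version), which also requires that $q$ be unconditional and that $y^\infty\ne1$. For $y^\infty\neq1$ the statement is also covered by \cite{CL}; our contribution is the proof. We neither use nor reprove the results of \cite{BX} on rigidity and on spikes, and we do not treat the general populations and non-identically distributed columns of \cite{CL}.
\end{remark}

\subsection{Proof strategy}
As in \cite{PY}, we exchange $q_k$ for $g_k$, one column at a time. Such a comparison needs a priori bounds on the Green function of every intermediate matrix, and these are normally supplied by a local law. We use instead a test function that vanishes wherever the bounds fail. The cost of one exchange is then $o(1/N)$ for \emph{every} value of the other columns. After summing over the columns, it only remains to check that the bounds typically hold for $W$.

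For this to work, the bounds must suffice to compare the cutoffs that impose them. Let $R$ be the Green function at a real point just above the spectrum, rescaled so that its largest eigenvalues are of order one. Adding a column $\xi$ changes $R$ by a relative amount of order $N^{-1/3}$, so we expand to third order. The expansion sees the law of $\xi$ only through finitely many moment tensors of $R^{1/2}\xi$. Let $Z(R)$ be a weighted sum of the squared distances between these tensors for $\xi=q$ and for Gaussian $\xi$. The key observation is that the Taylor coefficients of $Z$ are contractions of the same tensors, and are therefore bounded by $Z$ itself (Lemma \ref{lem.expansion}). Hence a cutoff in $Z$ requires no further cutoff. For $W$, whose eigenvectors are Haar distributed, $Z$ is small by a direct computation (Lemma \ref{lem.haar}).

Several ingredients have precedents. Tao and Vu \cite{TV} put a cutoff on eigenvalue gaps into the test function in their four moment theorem, while still using a local law for the intermediate matrices. Following rank-one updates of the Green function at a real point is the barrier method of \cite{BSS}, applied to covariance matrices in \cite{SV,CT}. The terms of second order in our expansion correspond to the main obstacle identified in \cite{CL}. Lemma \ref{lem.trace} is a simple Gaussian instance of the moment estimates in \cite{LS,BMP}, and the use of two independent copies in Lemma \ref{lem.haar} is familiar from the study of typical projections \cite{DF}.

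\subsection{Notations and conventions}
Throughout,
\begin{align*}
\ve:=N^{-1/3},\qquad \mu(B):=\ve^{-2}(\lambda_1(B)-\lambda_+)
\end{align*}
for a real symmetric $M\times M$ matrix $B$. We write $|x|$ for the Euclidean norm of a vector. For matrices and tensors, $\la\cdot,\cdot\ra$ and $\|\cdot\|$ are the \emph{Hilbert--Schmidt} inner product and norm, and $\|\cdot\|_{\op}$ is the operator norm. We have $\|A\otimes A'\|=\|A\|\|A'\|$. By Cauchy--Schwarz, contracting some indices of $A$ with indices of $A'$ gives a tensor of norm at most $\|A\|\|A'\|$.

Constants $C$ may depend on $y^\infty$ and on the fixed parameters $K,L,p,\phi$ introduced below, and $N$ is large in terms of these. Constants never depend on the deterministic vectors, matrices or tensors in an estimate. We use stochastic domination in its moment form: for deterministic $\mathsf Y\geq0$, we write $\mathsf X\prec\mathsf Y$ or $\mathsf X=O_\prec(\mathsf Y)$ if
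\begin{align*}
\|\mathsf X\|_{L^n}\le C_{n,\tau}N^\tau\mathsf Y\qquad\text{for all fixed }n\ge1,\ \tau>0.
\end{align*}
Such bounds can be added, multiplied and integrated. They imply $\bP(|\mathsf X|>N^\tau\mathsf Y)\le N^{-D}$ for any fixed $\tau,D>0$ and large $N$.

\subsection{Organization}
Section \ref{sec.prelim} states the two external inputs and derives moment bounds from the first. In Section \ref{sec.proof} we define the test function and deduce Theorem \ref{thm.main} from two propositions. These are proved in Sections \ref{sec.comparison} and \ref{sec.wishart}.

\section{Preliminaries}\label{sec.prelim}

The first input is the Poincar\'e inequality.

\begin{thm}[Klartag \cite{Kla}]\label{thm.poincare}
Let $\xi\in\R^M$, $M\ge2$, be isotropic log-concave. For every locally Lipschitz $f$ with $\E f(\xi)^2<\infty$,
\begin{align*}
\Var f(\xi)\le C_P\,\E|\nabla f(\xi)|^2,\qquad C_P:=C\log M,
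\end{align*}
where $C$ is a universal constant.
\end{thm}

We need only $C_P\prec1$, so the earlier bounds of \cite{Chen,KL} used in \cite{BX} would do equally well. The second input concerns the Gaussian case.

\begin{thm}[Johnstone \cite{Joh}]\label{thm.wishart}
If $y\to y^\infty\in(0,\infty)$, then $y^{1/6}(1+\sqrt y)^{-4/3}\mu(W)\Rightarrow\mathrm{TW}_1$. In particular, $\mu(W)$ has a limiting distribution function $F$, and $F$ is continuous.
\end{thm}

Log-concave vectors have finite moments of all orders, so Theorem \ref{thm.poincare} applies to polynomials. Note that the standard Gaussian vector $g$ is itself isotropic log-concave.

\begin{lemma}\label{lem.moments}
Let $\xi,\xi'\in\R^M$ be independent isotropic log-concave vectors.

(i) For every deterministic real symmetric matrix $A$,
\begin{align*}
\xi^*A\xi-\Tr A\prec\|A\|,\qquad \xi^*A\xi'\prec\|A\|.
\end{align*}

(ii) For every deterministic matrix $R\ge0$ and tensor $A$ of fixed order $k$,
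\begin{align*}
\la A,(R^{1/2}\xi)^{\otimes k}\ra\prec\|A\|\,\|R\|^{k/2}.
\end{align*}
\end{lemma}

\begin{proof}
(i) We iterate the Poincar\'e inequality in the usual way \cite{AS}. Let $f$ be a polynomial in $\xi$ with $\E f=0$. Theorem \ref{thm.poincare} for $f^n$ and H\"older's inequality give
\begin{align*}
\|f\|_{L^{2n}}^{2n}\le(\E f^n)^2+n^2C_P\|f\|_{L^{2n}}^{2n-2}\|\nabla f\|_{L^{2n}}^2 .
\end{align*}
Thus $\|f\|_{L^{2n}}\le2|\E f^n|^{1/n}+2n\sqrt{C_P}\|\nabla f\|_{L^{2n}}$. Induction over $n=1,2,4,\dots$ yields
\begin{align}\label{eq.Lp}
\|f\|_{L^{2n}}\le C_n\sqrt{C_P}\,\|\nabla f\|_{L^{2n}}
\end{align}
for these $n$. For linear $f$ this says $\la w,\xi\ra\prec|w|$. Summing the squares over the rows of $A$, we get $|A\xi|\prec\|A\|$. The first claim follows from \eqref{eq.Lp} with $f=\xi^*A\xi-\Tr A$, and the second by conditioning on $\xi$.

(ii) Take $\xi'$ to be a copy of $\xi$ and put $v=R^{1/2}\xi$. For even $n$,
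\begin{align*}
\E\la A,v^{\otimes k}\ra^n=\la A^{\otimes n},\E v^{\otimes kn}\ra\le\|A\|^n\|\E v^{\otimes kn}\|=\|A\|^n\big(\E(\xi^*R\xi')^{kn}\big)^{1/2},
\end{align*}
and (i) applies.
\end{proof}

We encode the difference between the two ensembles in the signed measure
\begin{align*}
\nu:=\mathrm{Law}(q)-\mathrm{Law}(g).
\end{align*}
It annihilates all polynomials of degree at most two. The next lemma controls degree four. Dimension-free bounds of this type for cumulants of all orders are proved in \cite{BKL}; our version takes a few lines.

\begin{lemma}\label{lem.cumulant}
Let $\kappa:=\int x^{\otimes4}\dd\nu(x)$ and $S:=\int|x|^2xx^*\dd\nu(x)$. Then $\|\kappa\|^2\prec N$ and $\|S\|^2\prec N$.
\end{lemma}

\begin{proof}
Fix $i$ and consider the symmetric tensor $A_{jkl}:=\kappa_{ijkl}$. Put
\begin{align*}
f(x):=\la A,x^{\otimes3}\ra-3\sum_{j,l}A_{jjl}x_l .
\end{align*}
By Wick's formula for the fourth moments of $g$, we have $\Cov(\la e_i,q\ra,f(q))=\sum_{j,k,l}A_{jkl}\kappa_{ijkl}=\|A\|^2$. On the other hand, $\partial_lf(x)=3(x^*A^{(l)}x-\Tr A^{(l)})$ with $A^{(l)}:=(A_{jkl})_{j,k}$. Theorem \ref{thm.poincare} and Lemma \ref{lem.moments}(i) give $\Var f(q)\prec\sum_l\|A^{(l)}\|^2=\|A\|^2$. Hence $\|A\|^2\prec\|A\|$, that is, $\|A\|\prec1$. Summing $\|A\|^2$ over $i$ proves the first bound. For the second, Lemma \ref{lem.moments}(i) gives
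\begin{align*}
\|S\|^2=\Cov(|q|^2,q^*Sq)-\Cov(|g|^2,g^*Sg)\prec\sqrt M\,\|S\|. &\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

\subsection{The test function}
Fix $K\in\R$ and set
\begin{align*}
E:=\lambda_++K\ve^2,\qquad m_+:=\frac{\sqrt y}{1+\sqrt y},\qquad\sigma:=\frac{m_+}{\ve}.
\end{align*}
For a real symmetric $B$ with $\lambda_1(B)<E$, the rescaled Green function
\begin{align*}
R_B:=\ve^2(E-B)^{-1}
\end{align*}
is positive definite, and $\|R_B\|_{\op}=(K-\mu(B))^{-1}$. The number $\sigma$ will be the typical value of $\Tr R_W$.

Let $\mathcal I:=\{(a,b)\in\mathbb Z^2:a\ge0,\ b\ge1,\ a+b\le3\}$. For a matrix $R\ge0$ and $(a,b)\in\mathcal I$, define
\begin{align*}
s_R(x):=x^*Rx-\sigma,\qquad T_{a,b}(R):=\int s_R(x)^a\,(R^{1/2}x)^{\otimes2b}\dd\nu(x),
\end{align*}
and
\begin{align}\label{def.Z}
Z(R):=\sum_{(a,b)\in\mathcal I}\ve^{2(a+b)-7}\,\|T_{a,b}(R)\|^2 .
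\end{align}
Note that $T_{0,1}=0$, and that
\begin{align}\label{eq.double}
\|T_{a,b}(R)\|^2=\iint s_R(x)^as_R(x')^a(x^*Rx')^{2b}\dd\nu(x)\dd\nu(x').
\end{align}
Finally, fix an integer $p\ge2$ and a function $\phi\in C_c^\infty(\R^4)$. Put
\begin{align*}
P(R)=(P_1,P_2,P_3,P_4)(R):=\big(\Tr R-\sigma,\ \Tr R^2,\ \Tr R^p,\ Z(R)\big).
\end{align*}
Our test function is
\begin{align*}
\Phi(B):=\begin{cases}\phi(P(R_B)),&\lambda_1(B)<E,\\ 0,&\text{otherwise}.\end{cases}
\end{align*}
The coordinate $P_3$ will locate the largest eigenvalue. The other three are cutoffs.

\subsection{Reduction to two estimates}
The first proposition compares the two ensembles. The second says that the cutoffs are harmless for $W$.

\begin{prop}[Green function comparison]\label{prop.comparison}
For fixed $K$, $p$ and $\phi$, we have $\E\Phi(H)-\E\Phi(W)\prec N^{-1/6}$.
\end{prop}

\begin{prop}[Bounds for the Wishart matrix]\label{prop.wishart}
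For each $K$ there is a constant $C_K$ such that, for every fixed $L\ge1$,
\begin{align*}
\limsup_{N\to\infty}\bP\Big(\mu(W)\le K-1,\ \max_{i\in\{1,2,4\}}|P_i(R_W)|>L\Big)\le\frac{C_K}L .
\end{align*}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Fix $x_1<x_2<x_3<x_4$ and $L\ge1$. Let $K:=x_4+1$ and $r_k:=(K-x_k)^{-1}$, so that $0<r_1<r_2<r_3<r_4$. Choose $p\geq3$ so large that $2Lr_1^{p-2}<r_2^p$ and $Lr_3^{p-2}<r_4^p$. Then the compact set
\begin{align*}
\{w\in\R^4:\ |w_1|,|w_2|,|w_4|\le L,\ \ r_2^p\le w_3\le Lr_3^{p-2}\}
\end{align*}
lies in the open set
\begin{align*}
\{w\in\R^4:\ w_2<2L,\ \ 2Lr_1^{p-2}<w_3<r_4^p\}.
\end{align*}
Take $\phi\in C_c^\infty(\R^4)$ with $0\le\phi\le1$, equal to one on the former set and to zero outside the latter. For $R\ge0$ we have
\begin{align*}
\|R\|_{\op}^p\le\Tr R^p\le\|R\|_{\op}^{p-2}\Tr R^2 .
\end{align*}
Therefore $\Phi(H)>0$ implies $r_1<\|R_H\|_{\op}<r_4$, which means $x_1<\mu(H)<x_4$. Likewise, $\Phi(W)=1$ whenever $x_2\le\mu(W)\le x_3$ and $|P_i(R_W)|\le L$ for $i=1,2,4$. The two propositions and Theorem \ref{thm.wishart} now give
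\begin{align*}
\liminf_{N\to\infty}\bP(x_1<\mu(H)<x_4)\ge\liminf_{N\to\infty}\E\Phi(H)=\liminf_{N\to\infty}\E\Phi(W)\ge F(x_3)-F(x_2)-\frac{C_K}L .
\end{align*}
Letting $L\to\infty$, $x_2\downarrow x_1$ and $x_3\uparrow x_4$, we obtain the lower bound $F(x_4)-F(x_1)$. Apply this to the intervals $(-n,x)$ and $(x,n)$ and let $n\to\infty$. We get $\liminf\bP(\mu(H)<x)\ge F(x)$ and $\liminf\bP(\mu(H)>x)\ge1-F(x)$. Hence $\bP(\mu(H)\le x)\to F(x)$.
\end{proof}

\section{Green function comparison between $H$ and $W$}\label{sec.comparison}

We begin with a deterministic description of $P$ under a rank-one update. Its main point is the bound on $A_{4j}$.

\begin{lemma}\label{lem.expansion}
Let $R\ge0$ satisfy $\Tr R^2\le L$, and put $d:=\max(p,6)$. There are tensors $A_{ij}$ of order $2j$, depending on $R$, such that for all $v\in\R^M$ and $t\ge0$,
\begin{align*}
P_i\big(R+tR^{1/2}vv^*R^{1/2}\big)=P_i(R)+\sum_{j=1}^dt^j\la A_{ij},v^{\otimes2j}\ra,\qquad i=1,2,3,4.
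\end{align*}
They satisfy $\|A_{ij}\|\le C$ for $i\le3$, and $\|A_{4j}\|\le CZ(R)$.
\end{lemma}

\begin{proof}
In the expansion of $\Tr(R+tR^{1/2}vv^*R^{1/2})^k$, every term other than $\Tr R^k$ has the form
\begin{align*}
t^j\prod_{l=1}^jv^*R^{k_l}v=t^j\la R^{k_1}\otimes\dots\otimes R^{k_j},v^{\otimes2j}\ra,\qquad k_l\ge1,\quad k_1+\dots+k_j=k.
\end{align*}
This tensor has norm at most $\|R\|^k\le L^{k/2}$, which settles $i\le3$.

For $i=4$ we use \eqref{eq.double}. Write $u=R^{1/2}x$ and $u'=R^{1/2}x'$. The update replaces
\begin{align*}
s_R(x)\ \text{ by }\ s_R(x)+t\la u,v\ra^2,\qquad x^*Rx'\ \text{ by }\ \la u,u'\ra+t\la u,v\ra\la u',v\ra,
\end{align*}
and similarly for $s_R(x')$. By the binomial theorem, the new value of $\|T_{a,b}\|^2$ is the sum over $0\le k,k'\le a$ and $0\le l\le2b$ of $\binom ak\binom a{k'}\binom{2b}l$ times
\begin{align*}
t^{k+k'+l}\iint s_R(x)^{a-k}s_R(x')^{a-k'}\la u,u'\ra^{2b-l}\la u,v\ra^{2k+l}\la u',v\ra^{2k'+l}\dd\nu(x)\dd\nu(x').
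\end{align*}
The double integral equals $\la A,v^{\otimes2(k+k'+l)}\ra$, where $A$ is obtained by contracting $2b-l$ indices of $T_{a-k,b+k}(R)$ with as many indices of $T_{a-k',b+k'}(R)$. Both index pairs lie in $\mathcal I$ and have sum $a+b$. By \eqref{def.Z},
\begin{align*}
\ve^{2(a+b)-7}\|A\|\le\ve^{2(a+b)-7}\|T_{a-k,b+k}(R)\|\,\|T_{a-k',b+k'}(R)\|\le Z(R).
\end{align*}
Since $k+k'+l\le6$, summing over $(a,b)\in\mathcal I$ completes the proof.
\end{proof}

\begin{lemma}\label{lem.onestep}
For fixed $K$, $p$ and $\phi$, uniformly over all deterministic real symmetric $B$,
\begin{align*}
\E\Phi(B+N^{-1}qq^*)-\E\Phi(B+N^{-1}gg^*)\prec N^{-7/6}.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop.comparison}]
Take the $q_k$'s independent of the $g_k$'s, and let
\begin{align*}
H_k:=\frac1N\sum_{j\le k}q_jq_j^*+\frac1N\sum_{j>k}g_jg_j^*,
\end{align*}
so that $H_0=W$ and $H_N=H$. Conditionally on all columns but the $k$-th, Lemma \ref{lem.onestep} applies, and gives $\E\Phi(H_k)-\E\Phi(H_{k-1})\prec N^{-7/6}$. Sum over $k$.
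\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.onestep}]
Fix $L$ such that $\phi$ vanishes outside $[-L,L]^4$. Let $\xi$ stand for either $q$ or $g$, and put $B':=B+N^{-1}\xi\xi^*$.

\smallskip
\emph{Step 1: we may assume that $B$ satisfies the a priori bounds.}
If $\lambda_1(B')<E$, then $\lambda_1(B)<E$ and $0\le R_B\le R_{B'}$. Thus $\Phi(B')$ vanishes identically unless $\lambda_1(B)<E$ and $R:=R_B$ satisfies
\begin{align}\label{eq.apriori1}
\Tr R-\sigma\le L,\qquad\Tr R^2\le L.
\end{align}
Assume this from now on, and write
\begin{align*}
v:=R^{1/2}\xi,\qquad s:=s_R(\xi),\qquad\rho:=(1+\sqrt y)\ve .
\end{align*}
Let $\Omega$ be the event that
\begin{align*}
|\xi^*R\xi-\Tr R|\le N^{1/10},\qquad|\la A_{ij},v^{\otimes2j}\ra|\le N^{1/10}\|A_{ij}\|\quad\text{for all }i,j,
\end{align*}
with $A_{ij}$ from Lemma \ref{lem.expansion}. By Lemma \ref{lem.moments}, $\bP(\Omega^c)\le N^{-4}$.

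On $\Omega$ we have $s\le N^{1/10}+L$, so $\rho s\le1/2$. Observe that
\begin{align*}
E-B'=\ve^2(R^{-1}-\ve\xi\xi^*),\qquad1-\ve\xi^*R\xi=\frac{1-\rho s}{1+\sqrt y}>0.
\end{align*}
Hence $\lambda_1(B')<E$ on $\Omega$, and the Sherman--Morrison formula gives
\begin{align}\label{eq.SM}
R_{B'}=R+tR^{1/2}vv^*R^{1/2},\qquad t:=\frac{\rho}{1-\rho s}\in(0,2\rho].
\end{align}
Since $\rho N^{1/10}\to0$, Lemma \ref{lem.expansion} shows that on $\Omega$,
\begin{align*}
\Tr R_{B'}\le\Tr R+1,\qquad Z(R_{B'})\ge\tfrac12Z(R).
\end{align*}
So if $\Tr R-\sigma<-L-1$ or $Z(R)>2L$, then $\Phi(B')=0$ on $\Omega$ for both choices of $\xi$, and the lemma follows. We are left with the case in which, besides \eqref{eq.apriori1},
\begin{align}\label{eq.apriori2}
|\Tr R-\sigma|\le L+1,\qquad Z(R)\le2L.
\end{align}
In this case $s\prec1$, we have $|\rho s|\le1/2$ on $\Omega$, and $\|A_{ij}\|\le C$ for all $i,j$.

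\smallskip
\emph{Step 2: Taylor expansion.}
Put $w_{ij}:=\la A_{ij},v^{\otimes2j}\ra$ and $w_j:=(w_{ij})_{i=1}^4\in\R^4$. By Lemma \ref{lem.moments}(ii), $w_{ij}\prec1$. By \eqref{eq.SM}, on $\Omega$ we have $\Phi(B')=h(t)$, where
\begin{align*}
h(\theta):=\phi\Big(P(R)+\sum_{j=1}^d\theta^jw_j\Big),\qquad\sup_{0\le\theta\le1}|h^{(4)}(\theta)|\le C\Big(1+\sum_j|w_j|\Big)^4\prec1 .
\end{align*}
For $b=1,2,3$, the chain rule expresses $h^{(b)}(0)$ as a linear combination of products $w_{i_1j_1}\cdots w_{i_nj_n}$ with $j_1+\dots+j_n=b$. The coefficients are multiples of derivatives of $\phi$ at $P(R)$. Each product is the inner product of $A_{i_1j_1}\otimes\dots\otimes A_{i_nj_n}$ with $v^{\otimes2b}$. Therefore
\begin{align*}
\frac{h^{(b)}(0)}{b!}=\la D_b,v^{\otimes2b}\ra\prec1,\qquad\|D_b\|\le C,
\end{align*}
where the tensor $D_b$ is deterministic and is the same for both choices of $\xi$. Moreover, on $\Omega$,
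\begin{align*}
t^b=\sum_{a=0}^{3-b}\binom{a+b-1}a\rho^{a+b}s^a+O\big(\ve^4|s|^{4-b}\big).
\end{align*}
We insert this into the third order Taylor expansion of $h(t)$ and take expectations. The contributions of $\Omega^c$ are $O_\prec(N^{-2})$ by Cauchy--Schwarz. Thus
\begin{align*}
\E\Phi(B')=\phi(P(R))+\sum_{(a,b)\in\mathcal I}\binom{a+b-1}a\rho^{a+b}\big\la D_b,\E[s^av^{\otimes2b}]\big\ra+O_\prec(\ve^4).
\end{align*}
Subtracting this identity for $\xi=g$ from that for $\xi=q$ turns $\E[s^av^{\otimes2b}]$ into $T_{a,b}(R)$. By \eqref{def.Z} and \eqref{eq.apriori2}, $\rho^{a+b}\|T_{a,b}(R)\|\le C\ve^{7/2}$. Since $\ve^{7/2}=N^{-7/6}$, the lemma is proved.
\end{proof}

\section{Estimates for the Wishart matrix}\label{sec.wishart}

Proposition \ref{prop.wishart} rests on one lemma about the eigenvalues of $W$ and one about its eigenvectors. We state both and deduce the proposition before proving them.

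\begin{lemma}\label{lem.trace}
Let $z:=\lambda_++\ii\ve^2$ and $m:=N^{-1}\Tr(z-W)^{-1}$. Then $\E|m-m_+|^4\le C\ve^4$.
\end{lemma}

\begin{lemma}\label{lem.haar}
Let $\Lambda\ge0$ be deterministic, with $|\Tr\Lambda-\sigma|\le L$ and $\Tr\Lambda^2\le L$. If $O$ is Haar distributed on the orthogonal group $O(M)$, then $\E Z(O\Lambda O^*)\prec\ve$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop.wishart}]
Let $\mu_k:=\ve^{-2}(\lambda_k(W)-\lambda_+)$, where the $\lambda_k(W)$ are the eigenvalues of $W$, and put
\begin{align*}
\Xi:=\frac{m-m_+}\ve=\sum_{k=1}^M\frac1{\ii-\mu_k}-\sigma .
\end{align*}
Lemma \ref{lem.trace} gives $\E|\Xi|\le C$, and taking imaginary parts gives $\sum_k(1+\mu_k^2)^{-1}\le|\Xi|$. Suppose that $\mu(W)\le K-1$. The eigenvalues of $R_W$ are $(K-\mu_k)^{-1}$, and $|\ii-\mu_k|\le(2+|K|)(K-\mu_k)$. Hence
\begin{align*}
\frac1{(K-\mu_k)^2}+\Big|\frac1{K-\mu_k}-\frac1{\ii-\mu_k}\Big|\le\frac{2(2+|K|)^2}{1+\mu_k^2}.
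\end{align*}
Summing over $k$ bounds $|P_1(R_W)|+|P_2(R_W)|$ by $(1+2(2+|K|)^2)|\Xi|$. By Markov's inequality, the event
\begin{align*}
\mathcal E:=\{\mu(W)\le K-1,\ |P_1(R_W)|\le L,\ |P_2(R_W)|\le L\}
\end{align*}
therefore satisfies $\bP(\{\mu(W)\le K-1\}\setminus\mathcal E)\le C_K/L$, with $C_K$ independent of $L$.

The event $\mathcal E$ depends only on the spectrum of $W$, and $W$ has the same law as $OWO^*$ for an independent Haar matrix $O$. Lemma \ref{lem.haar}, applied conditionally on $W$, gives $\E[\mathbf 1_{\mathcal E}Z(R_W)]\prec\ve$. Thus $\bP(\mathcal E\cap\{Z(R_W)>L\})\to0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem.trace}}
Write $W=YY^*$, where $Y$ is $M\times N$ with i.i.d.\ $N(0,1/N)$ entries, and let $\partial_{ij}:=\partial/\partial Y_{ij}$. Put
\begin{align*}
G:=(z-W)^{-1},\qquad\zeta:=m-m_+,\qquad u:=N^{-1}\Tr WG=zm-y .
\end{align*}
From $\partial_{ij}G=G(\partial_{ij}W)G$ we compute
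\begin{align*}
\sum_{i,j}\partial_{ij}(GY)_{ij}=N^2(m+mu)+\Tr WG^2,\qquad\partial_{ij}\bar\zeta=\frac2N(\bar G^2Y)_{ij}.
\end{align*}
Gaussian integration by parts in $N\E[u\bar\zeta^2]=\sum_{i,j}\E[Y_{ij}(GY)_{ij}\bar\zeta^2]$ then yields
\begin{align}\label{eq.loop}
\E\big[(u-m-mu)\bar\zeta^2\big]=N^{-2}\,\E\big[\bar\zeta^2\Tr WG^2\big]+4N^{-3}\,\E\big[\bar\zeta\Tr WG\bar G^2\big].
\end{align}
At the edge, the polynomial on the left is a perfect square up to a small error:
\begin{align*}
m+mu-u=zm^2+(1-y-z)m+y=\lambda_+\zeta^2+\ii\ve^2(m^2-m).
\end{align*}
For the right side of \eqref{eq.loop}, we use $\Tr WG\bar G=N\ve^{-2}|\operatorname{Im}u|$ and $\|G\|_{\op}\le\ve^{-2}$. They give
\begin{align*}
N^{-2}|\Tr WG^2|\le\ve|\operatorname{Im}u|,\qquad N^{-3}|\Tr WG\bar G^2|\le\ve^2|\operatorname{Im}u| .
\end{align*}
Also $|\operatorname{Im}u|=|\lambda_+\operatorname{Im}\zeta+\ve^2\operatorname{Re}m|\le C(|\zeta|+\ve^2)$. Altogether,
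\begin{align*}
\E|\zeta|^4\le C\,\E\Big[\ve^2(1+|\zeta|^2)|\zeta|^2+(\ve|\zeta|^2+\ve^2|\zeta|)(|\zeta|+\ve^2)\Big].
\end{align*}
By H\"older's inequality, the finite number $\gamma:=\|\zeta\|_{L^4}/\ve$ satisfies $\gamma^4\le C(\ve^2\gamma^4+\gamma^3+\gamma^2+\gamma)$. For large $N$ this forces $\gamma\le C$. \qed

\subsection{Proof of Lemma \ref{lem.haar}}
Put $R:=O\Lambda O^*$. Since $T_{0,1}=0$, by \eqref{def.Z} it suffices to show that
\begin{align}\label{eq.goal}
\E\|T_{a,b}(R)\|^2\prec\ve^2\quad\text{if }a+b=3,\qquad\E\|T_{a,b}(R)\|^2\prec\ve^4\quad\text{if }a+b=2.
\end{align}
Fix $(a,b)$. By \eqref{eq.double}, $\E\|T_{a,b}(R)\|^2=\iint\Pi\dd\nu\dd\nu$, where
\begin{align*}
\Pi(x,x'):=\E\big[s_R(x)^as_R(x')^a(x^*Rx')^{2b}\big].
\end{align*}
This polynomial is invariant under applying the same orthogonal matrix to $x$ and $x'$. Any such polynomial is a polynomial in $|x|^2$, $|x'|^2$ and $\la x,x'\ra$ \cite[Theorem 2.9.A]{Weyl}. Moreover, $\Pi$ is even and of degree at most $2(a+b)$ in each of $x$ and $x'$. Sorting the monomials by their degrees in $x$ and $x'$, we can therefore write
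\begin{align}\label{eq.Pi}
\Pi=\sum_{i+l\le a+b,\ j+l\le a+b}\pi_{ijl}\,\alpha^i\alpha'^j\beta^{2l},\qquad\alpha:=\frac{|x|^2}M-1,\quad\alpha':=\frac{|x'|^2}M-1,\quad\beta:=\frac{\la x,x'\ra}M .
\end{align}

\smallskip
\emph{Step 1: the coefficients.}
Let $\Lambda_0:=\Lambda-M^{-1}(\Tr\Lambda)I$, and let $\theta$ be uniform on the unit sphere of $\R^M$. Since $|g|$ is independent of $g/|g|$ and $\E|g|^{2n}\ge M^n$, we have $M^n\E|\theta^*\Lambda_0\theta|^n\le\E|g^*\Lambda_0g|^n$. Lemma \ref{lem.moments}(i) thus gives $\theta^*\Lambda_0\theta\prec M^{-1}$. Now $O^*x$ has the law of $|x|\theta$. Using polarization for the second formula, we find that for deterministic $x,x'$ with $|x|^2,|x'|^2\le2M$,
\begin{align*}
s_R(x)=\alpha\Tr\Lambda+O_\prec(1),\qquad x^*Rx'=\beta\Tr\Lambda+O_\prec(1).
\end{align*}
Every point $(\alpha,\alpha',\beta)\in[-\frac12,\frac12]^3$ arises from such a pair $x,x'$, and $\Tr\Lambda\le C/\ve$. So uniformly on this cube,
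\begin{align*}
\Pi\prec(1+|\alpha|/\ve)^a\,(1+|\alpha'|/\ve)^a\,(1+|\beta|/\ve)^{2b}.
\end{align*}
The coefficients of a polynomial of bounded degree are bounded by a constant times its maximum on a fixed cube. We apply this first in the variables $(\alpha,\alpha',\beta)/\ve\in[-1,1]^3$, and then in the variables $(\alpha,\alpha')\in[-\frac12,\frac12]^2$ with $\beta=0$. The result is
\begin{align}\label{eq.coeff}
\pi_{ijl}\prec\ve^{-(i+j+2l)},\qquad\pi_{ij0}\prec\ve^{-2a}.
\end{align}

\smallskip
\emph{Step 2: integration.}
Since $\nu$ annihilates polynomials of degree at most two, only the terms of \eqref{eq.Pi} with $i+l\ge2$ and $j+l\ge2$ contribute to $\iint\Pi\dd\nu\dd\nu$. When $x$ and $x'$ are independent, each distributed as $q$ or $g$, Lemma \ref{lem.moments}(i) with $A=I$ gives $\alpha,\alpha',\beta\prec N^{-1/2}=\ve^{3/2}$. By the first bound in \eqref{eq.coeff}, each remaining term contributes $O_\prec(\ve^{(i+j+2l)/2})$, and $i+j+2l\ge4$. This proves \eqref{eq.goal} for $a+b=3$.

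If $a+b=2$, then $a\le1$, and the only remaining monomials are $\alpha^2\alpha'^2$, $\alpha\alpha'\beta^2$ and $\beta^4$. By the second bound in \eqref{eq.coeff}, the first of them contributes $O_\prec(\ve^{-2}\ve^6)=O_\prec(\ve^4)$. The other two have coefficients $O_\prec(\ve^{-4})$, and by Lemma \ref{lem.cumulant},
\begin{align*}
\iint\alpha\alpha'\beta^2\dd\nu\dd\nu=\frac{\|S\|^2}{M^4}\prec\ve^9,\qquad\iint\beta^4\dd\nu\dd\nu=\frac{\|\kappa\|^2}{M^4}\prec\ve^9 .
\end{align*}
They contribute $O_\prec(\ve^5)$. This proves \eqref{eq.goal} for $a+b=2$, and with it the lemma. \qed

\end{document}
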